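# Finite-Size Scaling of the Largest Cluster in Two-dimensional Directed Continuum Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size scaling of the mass $M$ of the largest cluster in two-dimensional (2D) directed continuum percolation below the percolation threshold. We prove that $M$ is asymptotic to $\zeta^{-1}\ln\mathcal N$, where $\mathcal N$ is the number of correlation volumes in the sample and $\zeta$ is the decay rate of the cluster mass distribution. This law is uniform in the radius $r$, which may approach its critical value as the sample grows. In that limit the fluctuations of $\zeta M$ fall on a single curve, the Gumbel law. No scaling hypothesis is assumed. The power laws and the common curve for the normalized mass seen in simulations of this model are finite-size effects.

---

The mass of the largest cluster in a finite sample is a basic order parameter of both isotropic percolation (IP) and directed percolation (DP). For the 2D continuum models below the threshold, Nguyen and Canessa [1] measured its average $\langle M\rangle$ in squares of side $L$. They obtained straight ln-ln plots of positive slope, and expected the growth to saturate at large $L$. They also found that the normalized mass

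$$f=\ln\langle M(r)\rangle/\ln\langle M(r_c)\rangle \tag{1}$$

follows nearly the same function of $r/r_c$ for IP and DP.

Since then much has been learned about IP. Bazant [2] argued that $M$ grows logarithmically, with Gumbel fluctuations. At a *fixed* subcritical parameter, the logarithmic law is proved in the continuum [3,4], and a discrete Gumbel law is proved on lattices [5,6]. The latter rests on pattern theorems, which Madras [7] obtained for lattice clusters, including directed ones. When the parameter approaches the threshold, Borgs, Chayes, Kesten and Spencer [8] found $M$ up to constant factors for lattice IP. For DP, box-crossing estimates [9] and hyperscaling [10] are known at the threshold of the nearest-neighbor lattice. They use planarity, which fails once paths can jump over each other [11], as they do in the continuum.

In this work we treat the continuum DP model of Ref. [1] uniformly up to the threshold, and obtain both the exact constant in the growth of $M$ and its limit law. We know of no earlier result of this kind for near-critical 2D DP, on a lattice or in the continuum.

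We take the sites to be a Poisson process of unit density. A bond goes from site $i$ to site $j$ if their distance is at most $r$ and $x_j>x_i$. From now on lengths are in units of $r$, so that bonds have range 1 and the density is $\lambda=r^2$. We call $x$ the time. The cluster $\mathcal C(v)$ consists of $v$ and the sites reached from it, and $M$ is the largest cluster mass formed by the sites of a rectangle $L_\parallel\times L_\perp$. For a site $o$ added at the origin, put

$$\zeta=\liminf_{n\to\infty}\,-n^{-1}\ln P(|\mathcal C(o)|\ge n). \tag{2}$$

This will turn out to be a limit. We fix any $\lambda_0>0$ and let $\lambda_0\le\lambda<\lambda_c=r_c^2$. Positive constants $c,C$ depend only on $\lambda_0$ and on the arguments shown.

The correlation lengths are defined by a finite-size criterion. Let $p_\parallel(t,w)$ be the probability of a path in $[0,t]\times[0,w]$ from $x\le1$ to $x\ge t-1$. Let $p_\perp(t,w)$ be that of a lateral crossing, from $y\le1$ to $y\ge w-1$. With a small constant $\eta$ and a large constant $t_0$, both fixed below, set

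$$w(t)=\min\{w\ge3:\ p_\perp(t,w)\le\eta\},\qquad T=\min\{t\ge t_0:\ p_\parallel(t,13w(t))\le\eta\}. \tag{3}$$

Then $T$ and $W=w(T)$ are the parallel and perpendicular correlation lengths. Put $\|(x,y)\|_t=\max(|x|/t,|y|/w(t))$, and let $\pi(t)$ be the probability that $\mathcal C(o)$ contains a site with $\|z\|_t\ge1$.

**Theorem.** *For $\lambda_0\le\lambda<\lambda_c$ the length $T$ is finite, and $c\le\zeta\,TW\pi(T)\le C$. Consider any sequence of such densities and of samples with*

$$\mathcal N=\frac{L_\parallel L_\perp}{TW}\to\infty,\qquad \frac{\min(L_\parallel/T,\ L_\perp/W)}{\ln\mathcal N}\to\infty. \tag{4}$$

*Then*

$$\zeta M/\ln\mathcal N\to1\quad\text{in probability and in mean.} \tag{5}$$

*If in addition $r\to r_c$, and $M_{1/2}$ is a median of $M$, then for all real $z$*

$$P\big(\zeta(M-M_{1/2})\le z\big)\to2^{-e^{-z}}. \tag{6}$$

For samples shaped like the correlation volume, Eq. (4) says only that $L_\parallel/T\to\infty$, which is the whole regime below the critical window. For squares it holds when $L\gg T\ln L$.

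The proof has three stages. We first obtain crossing estimates without planarity, in statements (A)–(E). We then find the tail of the mass uniformly in $\lambda$, in (F). Finally, (G) and (H) show that this tail is locally exponential, because a large cluster carries many independent dead ends.

We use the Harris inequality, the Mecke and Margulis–Russo formulas [12], the BK inequality for increasing events [13], and the fact that an exploration leaves a Poisson process in the unexplored region. The model is symmetric under $y\to-y$ and under time reversal. A path is identified with its polygonal line $y=\gamma(x)$, and it lies in a domain $\Omega$ if this line does. A *gate* is an interval on a line $x=\mathrm{const}$, and we impose it by deleting the rest of that line from $\Omega$. At *scale* $t\in[t_0,T]$ we write $w=w(t)$ and measure distances, diameters and balls in $\|\cdot\|_t$. The *blocks* of scale $t$ are the rectangles of the $t\times w$ grid.

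We choose $\eta\le1/32$ so small that the following Peierls bound holds. Attach to each block an event of probability at most $4\eta$, determined within 50 blocks of it. Then, with probability at least $1-e^{-N}$, fewer than $N/2$ of these events occur in every connected set of $N$ blocks containing a given one (diagonal neighbors count as adjacent). Such an $\eta$ exists because there are only exponentially many such sets and subsets, and each subset contains a fixed fraction of independent events. We then take $t_0\ge10^5$ with $w(t_0/8)\ge10^5$. By continuity, $p_\perp(t,w(t))=\eta$ for $t\ge t_0/8$.

A lateral crossing of $[0,jt]\times[0,3jw(t)]$ crosses $3j$ strips of width $w(t)$ in succession. For each strip, record the time window of length $t$ that contains its crossing, or a window boundary that the crossing straddles. There are at most $2^{5j}$ records, and at least $2j$ strips are crossed within one window. The probability is thus at most $(32\eta^2)^j\le\eta$, and

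$$w(jt)\le3j\,w(t),\qquad j=1,2,\dots \tag{7}$$

Enlarge a block of scale $T$ by $T$ into the past and by $6W$ on each side. A path that reaches the block from outside this rectangle makes one of three crossings, each of probability at most $\eta$. The Peierls bound gives

$$P(\text{the sites of a given block of scale }T\text{ reach }N\text{ blocks})\le Ce^{-N}. \tag{8}$$

This criterion survives a small increase of $\lambda$. Hence $T=\infty$ at $\lambda_c$, and $T\to\infty$ as $\lambda\uparrow\lambda_c$.

To see that $T<\infty$ below $\lambda_c$, we follow Duminil-Copin and Tassion [14]. Let $\theta_n$ be the probability that $\mathcal C(o)$ leaves the disc of radius $n$. For a bounded set $G\ni o$, let $\varphi(G)$ be the mean number of sites outside $G$ reached from $o$ through sites of $G$. If $\varphi(G)<1$ for some $G$, the Mecke formula and BK give $\theta_n\le\varphi(G)\theta_{n-n_0}$ for a fixed $n_0$, so $\theta_n$ decays exponentially. Otherwise, let $G$ be the set of positions in the disc from which an added site would not reach the outside. Given $G$, the sites in $G$ are Poisson, so

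$$\lambda\,d\theta_n/d\lambda=\langle\varphi(G)\mathbf 1_{o\in G}\rangle\ge1-\theta_n .$$

If $T=\infty$, Eqs. (3) and (7) give $\theta_n\ge c/n$. The differential inequality then holds at all larger densities and yields percolation there, so $\lambda\ge\lambda_c$.

We now replace planarity by a gluing estimate. Gluing by local changes was developed for isotropic slabs [15,16]. Here we insert a single site, at a place selected by a max-min rule.

Two paths $\alpha,\beta$ *cross* if $\alpha(x)-\beta(x)$ takes a value above $2$ and a value below $-2$. Let $\mathcal A,\mathcal B$ be families of paths in a bounded domain $\Omega$. We require $\Omega$ to contain every point within Euclidean distance 2 of both a path of $\mathcal A$ and a path of $\mathcal B$. Away from such points the configuration may be frozen. Certain sites are called *sources* and certain sites *sinks*. Each of these properties may depend on the site and on its cluster in $\Omega$, provided it persists when the cluster grows. A path of $\mathcal A$ is *present* if its sites belong to the configuration and it starts at a source. For $\mathcal B$ it must instead end at a sink. We write $P(\mathcal A)$ for the probability that some path of $\mathcal A$ is present, and $\mathcal J$ for the event that a source is joined to a sink in $\Omega$.

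**(A)** *Let $\mathcal G$ be the event that some $\beta\in\mathcal B$ is present, and that every present $\beta$ is crossed by a present $\alpha\in\mathcal A$. Then $P(\mathcal J)\ge cP(\mathcal G)$. In particular, if all pairs cross, Harris's inequality gives*

$$P(\mathcal J)\ge c\,P(\mathcal A)P(\mathcal B). \tag{9}$$

To prove this, take crossing paths with no common site and no bond from $\alpha$ to $\beta$. At time $x$, let $u$ be the latest site of $\alpha$ and $d$ the next site of $\beta$. Their lateral separation changes sign, and its jumps are at most 1. At some time it is therefore at most $1/2$ in absolute value. Since there is no bond, the time gap from $u$ to $d$ then exceeds $0.8$. If it exceeds $1.7$, replace $u$ by its successor, for which the gap lies in $[0.7,1]$ and the lateral separation is at most $3/2$. In both cases $u$ and $d$ have time gap at least $0.7$ and distance at most $1.81$.

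Any site $z$ within $0.05$ of their midpoint thus gives bonds $u\to z\to d$, each lasting at least $0.3$. Fix one such midpoint for each pair of paths, and call its time $\tau(\alpha,\beta)$. Put $\tau=\infty$ for all other pairs. For a configuration $\omega\in\mathcal G\setminus\mathcal J$ define

$$\tau(\omega)=\max_{\beta\ \mathrm{present}}\ \min_{\alpha\ \mathrm{present}}\tau(\alpha,\beta),$$

and let $e(\omega)$ be the midpoint of an optimal pair. Call a site $z$ of a configuration $\omega$ *special* if $\omega-z\in\mathcal G\setminus\mathcal J$ and $|z-e(\omega-z)|\le0.05$. Special sites exist only on $\mathcal J$. By the Mecke formula their mean number is at least $cP(\mathcal G\setminus\mathcal J)$. It suffices to show that there is at most one.

Suppose $z$ and a later site $z'$ are special, with optimal pairs $(\alpha,\beta)$ and $(\alpha',\beta')$. From $z'$ one reaches a sink using only later sites. So no source of $\omega-z$ reaches $z'$ in $\omega-z$, and every path of $\mathcal A$ present in $\omega-z$ is present in $\omega-z'$. In particular a source reaches $z$ in $\omega-z'$. Since $\omega-z'\notin\mathcal J$, the site $z'$ is no earlier than the site $d$ that follows $z$, so it is at least $0.3$ later than $z$. For the same reason $\beta'$ avoids $z$. Its sink is later than $z$, so $\beta'$ is present in $\omega-z$. Therefore $\tau(\omega-z)\ge\tau(\omega-z')$, which makes $z'$ at most $0.1$ later than $z$. This contradiction proves (A).

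**(B)** *Let the sources and sinks be the sites of two fixed sets. Suppose that, for each $\alpha\in\mathcal A$, the probability that some present $\beta$ fails to cross $\alpha$ is at most $P(\mathcal B)/2$. Then Eq. (9) holds. By time reversal, the roles of $\mathcal A$ and $\mathcal B$ may be exchanged.*

Indeed, explore the clusters of the sources and select a present $\alpha$. If $\mathcal J$ fails, every present $\beta$ uses only unexplored sites. So the event that $\alpha$ exists, $\mathcal J$ fails and some present $\beta$ does not cross $\alpha$ has probability at most $P(\mathcal A)P(\mathcal B)/2$. Harris's inequality gives $P(\mathcal J)+P(\mathcal G)\ge P(\mathcal A)P(\mathcal B)/2$, and (A) applies.

Next we build paths of prescribed shape.

**(C)** *There is a constant $C_1$ with the following property at every scale $t$. Let $F$ have Lipschitz constant $w/(C_1t)$ on an interval of length at most $Kt$. With probability at least $c(K)$, some path spans this interval and stays within $C_1w$ of $F$.*

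We call such a path a *route*. If $T=t_0$, it suffices to fill a bounded region densely with sites. Otherwise $p_\parallel(t,13w)\ge\eta$. Put $\kappa=w(t/8)/20\ge w/480$. Let $\chi(\theta)$ be the probability that some path in $|y|\le20w$ has $|\gamma(\theta)-\gamma(0)|\ge\kappa$. We claim that $\chi(\theta)\ge c$ for some $\theta\in[t/8,t/2]$.

By the pigeonhole principle, with probability at least a constant $c_1$ some path in $|y|\le14w$ spans $[0,t/2]$ and passes the gate $[-\kappa,\kappa]$ at time $t/2$. We may assume $\chi\le c_1/5$ on $[t/8,t/2]$. The family $\mathcal B$ of such paths that also pass the gate $[-2\kappa,2\kappa]$ at time $3t/8$ then has $P(\mathcal B)\ge4c_1/5$. Let $\mathcal A$ consist of the lateral crossings of $[t/8,t/4]\times[-10\kappa,10\kappa]$. To avoid crossing a given $\alpha$, a path of $\mathcal B$ must move by $\kappa$ between one of the two end times of $\alpha$ and $t/2$. This has probability at most $2c_1/5$. By (B), with probability at least $c$ some path starts at $y\le-10\kappa+1$ during $[t/8,t/4]$ and passes both gates.

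Take these paths as the new $\mathcal B$. As the new $\mathcal A$, take the paths in $|y|\le15w$ that pass the gate $[-6\kappa,-4\kappa]$ at time 0 and stop just after $3t/8$. By symmetry $P(\mathcal A)\ge c_1$, and failure to cross a given $\beta$ again has probability at most $2c_1/5$. Apply (B) in reverse, imposing only the gates at times 0 and $t/2$. This gives $\chi(t/2)\ge c$ and proves the claim.

Now cut $[0,\theta]$ into quarters. At a constant cost we prescribe gates of length $\kappa/100$ at the five division times. Over some quarter the gate centers move by at least $\kappa/5$. Keep the three consecutive quarters that begin or end with this one, and call the resulting family of paths a *link*.

Place copies of the link so that the first quarter of each is simultaneous with the last quarter of its predecessor. Reflect them so that the two displacements in this quarter have opposite signs. The lateral offsets that force a crossing then contain an interval of length $\kappa/10$. Always taking its lower end, or always its upper end, gives two periodic chains whose drifts per link differ by $\kappa/10$. One of them has drift at least $\kappa/20$ in absolute value. We glue its links one at a time by Eq. (9), imposing only the last two gates of the newest link. The contacts occur well before these gates. We obtain paths of duration $Kt$ within $C_0w$ of a line of slope $\sigma$, where $c\le\sigma t/w\le C$. By reflection the slope $-\sigma$ is available too.

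Finally, a function with Lipschitz constant $\sigma$ lies within $20C_0w$ of a zigzag with slopes $\pm\sigma$ whose legs last at least $10C_0w/\sigma$. Extend each leg by $3C_0w/\sigma$ at both ends. Paths along consecutive legs then cross, and Eq. (9) proves (C).

Trying a slanted route in many disjoint time windows shows that, for a constant $C_2$,

$$w(C_2t)\ge2w(t). \tag{10}$$

Routes can also join arbitrary long paths. Given $K$, call a path of diameter at least $1/K$ a *move*.

**(D)** *For each $K$ there is $K'$ such that the following holds at every scale $t$. Let $R,R'$ be rectangles with sides at most $Kt$ and $Kw$ and lateral offset at most $Kw$. Let $R'$ begin between $K't$ and $K''t$ after $R$ ends. Suppose that each path of $\mathcal A$ ends with a move in $R$, that each path of $\mathcal B$ begins with a move in $R'$, and that the sources are determined before $R$ ends. If $\Omega$ contains the $1/K$-neighborhood of the smallest rectangle containing $R\cup R'$, then Eq. (9) holds with $c=c(K,K'')$.*

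For the proof take $t'=t/C(K)$ and $\rho=10C_1w(t')$. By Eq. (10) we can arrange that $\rho\le w/(10K)$, and that routes of scale $t'$ can move laterally by $10\rho$ in time $t/(4K)$. A move of lateral extent at least $3\rho$ crosses every route along one of the lines $y\in\rho\mathbb Z$. Any other move lasts at least $t/K$, and crosses every route along one of boundedly many slanted segments. At a constant cost, fix one line or segment for $\mathcal A$ and one for $\mathcal B$. For large $K'$ a single function $F$ in (C) follows both.

Glue $\mathcal A$ to this route, in the union of its tube and the part of $\Omega$ before $R$ ends. The resulting paths stay in the tube afterwards, so they can be glued to $\mathcal B$. If $t'<t_0$, we instead fill the bounded region densely and use Harris's inequality. This proves (D).

We also need paths to die out. As in Ref. [17], we show that too large a crossing probability would force percolation.

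**(E)** *At every scale, $p_\parallel(t,13w)\le1-c$. Moreover, with probability at least $c(K)$, a ball of radius $K$ contains no path of diameter at least 1.*

Suppose $p_\parallel(t,13w)\ge1-\varepsilon$ with $\varepsilon$ very small, so that $t$ is very large. Fix a large integer $J$. For $j\le J+1$ put

$$t_j=K^{-j}t,\quad \rho_j=10C_1w(t_j),\quad x_j=20C_1^2t_j,\quad \Gamma_j=[-2x_j,2x_j]\times[-2\rho_j,2\rho_j].$$

Here $K$ is a constant so large that $x_1\le t/20$, $\rho_1\le w$, $x_{j+1}\le x_j/20$ and $\rho_{j+1}\le\rho_j/4$.

A longitudinal crossing spans a time interval $[0,\tau]$ with $\tau=t-2$. Classify it by gates of length $\rho_{J+1}$ at both ends, with centers $y_0,y_1$, and by the signs of $\gamma(x_j)-y_0$ and $\gamma(\tau-x_j)-y_1$. We regard the sign conditions as gates too. By Harris's inequality some class, called a *piece*, has probability at least $1-\varepsilon_1$, where $\varepsilon_1=\varepsilon^{1/C(J)}$. Repeated reflection in the lines $x\in\tau\mathbb Z$ gives a *column* of pieces, which we place in the middle of a strip of width $19w$.

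Put the origin at the joint between two pieces, and let $A$ be any region in $-\tau/2<x\le-\tau/2+1$. Let $E$ be the event that a path from $A$ in the strip passes the gates at times $-x_j$ and 0. Let $E'$ be the event that a path from $A$ in the strip passes those at times $\tau-x_j$ and $\tau$. Let $E_j'$ be the event that $E'$ occurs by a path avoiding $\Gamma_j$.

Freeze the sites outside $\Gamma_j$. Suppose the gates at times $\pm x_j$ are both $y\le0$, the other case being symmetric. A route of scale $t_j$ along $y=\rho_j(2|x|/x_j-1)$, $|x|\le x_j$, lies in $\Gamma_j\setminus\Gamma_{j+1}$. It is crossed by a path realizing $E$ before that path meets $\Gamma_{j+1}$. It is also crossed by the next piece after its last visit to $\Gamma_{j+1}$. Gluing twice, as in (D), shows that the conditional probability of $E'_{j+1}$ is at least $c$ times the product of those of $E$ and of the next piece. Hence

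$$P(E'_{j+1}\setminus E'_j)\ge c\,[P(E\setminus E')-\varepsilon_1].$$

Summing over $j$ gives $P(E\setminus E')\le\varepsilon_2$, where $\varepsilon_2=\varepsilon_1+C/J$.

Call $A$ *good* if $P(E)\ge1-\sqrt{\varepsilon_2}$. The full width of the strip is good. The *successor* of $A$ is the region beyond time $\tau/2$ covered by the forward half-discs of the sites reached from $A$ in the strip up to that time. By Markov's inequality, the successor of any $A$ is good with probability at least $P(E)-\sqrt{\varepsilon_2}$. So a good region has a good successor with probability at least $1-2\sqrt{\varepsilon_2}$.

Now place columns at lateral spacing $w$. By (D), a good region can be joined to the first quarter of a later piece in an adjacent column, and so through the final gates of that piece. The bound on successors then gives a good region in that column after a bounded number of steps, with probability at least $c$ independent of $J$. In $Cn$ steps a good region thus produces good regions in both adjacent columns, except with probability $2(1-c)^n+Cn\sqrt{\varepsilon_2}$. We make this as small as we wish by choosing $n$, then $J$, then $\varepsilon$. Given the past, these events have bounded range of dependence across columns. By Ref. [18] they dominate supercritical oriented site percolation, which contradicts $\lambda<\lambda_c$.

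For the second assertion, a path of diameter at least 1 makes one of boundedly many crossings of the kinds in Eq. (3) at a scale $t/C$. Each fails with probability at least $c$, and Harris's inequality applies. For bounded $t$ we simply require the ball to be empty. This proves (E).

We turn to the mass at a given scale. By (D), $\mathcal C(o)$ survives for a time $Kt$ with probability at least $c(K)\pi(t)$, so $\pi(2t)\ge c\pi(t)$. For $t'\le t$ put $p=\pi(t)/\pi(t')$. An *arm* is a path from a ball of radius $K$ at scale $t'$ to distance $1/K$ at scale $t$. Joining $\mathcal C(o)$ by (D) to an arm placed slightly later shows that

$$P(\text{arm})\le C(K)\,p . \tag{11}$$

Conversely, let $t/t'$ be large. Splitting a path from $o$ into two independent parts shows that a path from radius 3 at scale $t'$ to distance 1 at scale $t$ has probability at least $p$. By (E), applied in disjoint annuli, $p\to0$ uniformly as $t/t'\to\infty$. On the other hand, a route spanning $[-2t,2t]$ passes at time 0 through one of $Ct/t'$ unit balls of scale $t'$, by Eq. (7). That ball has a forward and a backward arm, and these are independent. Hence $p^2\ge ct'/t$. With $a(t)=t\,w(t)\pi(t)$ we obtain

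$$\pi(t')\le C\sqrt{t/t'}\,\pi(t),\qquad c\le a(t')\le C\sqrt{t'/t}\,a(t). \tag{12}$$

We write $s=a(T)$.

Call a site *deep* at scale $t$ if it is reached from a site at distance at least 1. For a block $B$, let $Z(B)$ be the maximum over $v$ of the number of sites of $B$ that are deep or lie in $\mathcal C(v)$. It is determined within distance 2 of $B$. We claim that

$$\langle e^{cZ(B)/a(t)}\rangle\le2. \tag{13}$$

Given the configuration up to any time, the mean number of later deep sites in $B$ is at most $\lambda w\,[t_0+1+\int_{t_0}^t\pi(t')dt']\le Ca(t)$. Markov's inequality at successive stopping times (Khas'minskii's argument) gives their number an exponential tail on the scale $a(t)$. The other sites of $\mathcal C(v)\cap B$ are sorted by their distance from $v$. Each is deep in one of $C$ blocks near $v$ at some scale $2^{-j}t$, or lies within a bounded Euclidean distance of $v$. There are at most $C^j$ relevant blocks of scale $2^{-j}t$, and Poisson tails handle the last case. So, except with probability $Ce^{-z}$, we have $Z(B)\le C\sum_ja(2^{-j}t)(z+j+1)$. Equation (12) now gives Eq. (13).

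Two consequences follow by Hölder's inequality and the finite range of dependence. First, for $N=\lfloor cn/a(t)\rfloor$,

$$P\Big(\textstyle\sum Z\ge n\text{ over some connected set of }N\text{ blocks containing a given one}\Big)\le e^{-N}. \tag{14}$$

Second, at scale $T$,

$$\langle e^{\theta Z(B)/s}\rangle\le C(\theta)\quad\text{for every }\theta. \tag{15}$$

For Eq. (15), cover $B$ by blocks of scale $T/C(\theta)$ and use Eq. (12). If this scale is below $t_0$, use Poisson tails.

A *stem* of length $\ell$ is a path stopped at its first site at distance at least $\ell$ from its start. Its *load* is the mass of the cluster of its last site. At every scale,

$$P\big(\text{the sites of a ball of radius 4 form a stem of length 1 and load}\ge c\,a(t)\big)\ge c. \tag{16}$$

To see this, let $t'=t/K$. Let $\Phi$ count the sites of the unit ball of scale $t'$ that are reached from $\|z\|_t\ge3$. Then $\langle\Phi\rangle\ge cp\,a(t')$ and $\langle\Phi^2\rangle\le Ca(t')^2$. By BK and Eq. (11), configurations with two disjoint paths from $\|z\|_t\ge1$ to $\|z\|_{t'}\le4$ contribute at most $Cp^2a(t')$ to $\langle\Phi\rangle$. Fix $K$ large. Then, with probability at least $c$, there are no two such paths and $\Phi\ge ca(t')\ge c'a(t)$. By Menger's theorem one site lies on all such paths, and a path to it from $\|z\|_t\ge3$ supplies the stem. For bounded $t$, Eq. (16) is immediate.

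We can now find the tail of the mass, working at scale $T$. Let $q(n)$ be the probability that a given block contains a site $v$ with $|\mathcal C(v)|\ge n$. By the Mecke formula and Hölder's inequality, $q(n)$ may replace the probability in Eq. (2). Let $\mathcal C^*(B_0)$ be the set of sites reached from a block $B_0$ and lying at distance at least 2 from it. Let $q^*(n)\ge q(n)$ be the supremum, over blocks $B_0,B_1$, of the probability that $|\mathcal C(v)\cup\mathcal C^*(B_0)|\ge n$ for some $v\in B_1$.

**(F)** *We have $c\le\zeta s\le C$, and for every $\varepsilon>0$ and all $n$*

$$c(\varepsilon)e^{-(1+\varepsilon)\zeta n}\le q(n)\le q^*(n)\le C(\varepsilon)e^{-(1-\varepsilon)\zeta n}. \tag{17}$$

Equations (8) and (14) give $\zeta\ge c/s$. Let $S_\ell(m)$ be the probability that a stem of length $\ell$ and load at least $m$ starts in a given block. By Eq. (8), its cluster stays within distance $d$ except with probability $Ce^{-cd}$. At a cost $Cd^2$ we prescribe the block containing its latest site. Place $j$ such events one after another and join them by (D). The sources are the sites of the first block that reach the mass collected so far. The sinks are the sites that reach $m$ sites of the next copy, including one in its last block. The masses lie in disjoint time intervals, so

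$$q(jm)\ge\big[c\,d^{-2}\,(S_1(m)-Ce^{-cd})_+\big]^j . \tag{18}$$

With Eq. (16) this gives $\zeta\le C/s$. Taking $d=C(1+m/s)$ then gives

$$S_1(m)\le C(1+m/s)^2e^{-\zeta m}. \tag{19}$$

A cluster may branch close to its root and so need not have a single stem. We claim nevertheless that, for $g\le K/s$,

$$S_1(m)\le Ke^{-gm}\ \text{ for all }m\le n+1\quad\Longrightarrow\quad q^*(n)\le C(K,\varepsilon)e^{-(g-\varepsilon/s)n}. \tag{20}$$

We may assume $n\ge s$ and $g\ge\varepsilon/s$. Splitting off the last unit of a stem, BK and Eq. (8) give $S_\ell(m)\le C\ell^2e^{-c\ell}S_1(m)$. Put $g'=g-\varepsilon/(2s)$. We can then fix $\ell$ so that $\sum_mS_\ell(m)e^{g'(m+s)}\le1/2$, where $m$ runs over the multiples of $s$ in $[0,n+1]$.

Mark $\lceil n\rceil$ sites of $\mathcal C(v)\cup\mathcal C^*(B_0)$, and span them by a forest rooted in $B_0\cup B_1$. In each tree walk from the root, always into the branch with most marks, until reaching distance $\ell$ or a leaf. Remove this walk and the subtree at its end. Each remaining side branch has at most half the marks of its tree, and we repeat the procedure on it. After $\log_2(n/s)+C$ rounds every tree has at most $s$ marks. From each such tree that still contains a stem of length $\ell$, we take one stem.

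This produces disjoint stems with their subtrees, all starting within distance $R_n=C\ell[1+\ln(n/s)]$ of the two blocks. Let $m_i$ be the numbers of marks in the subtrees, rounded down to multiples of $s$. At most $\sum_i(m_i+s)$ marks lie beyond distance $R_n$. By BK and the choice of $\ell$,

$$P\Big(\textstyle\sum_i(m_i+s)\ge(1-\varepsilon')n\Big)\le2^{CR_n^2}e^{-g'(1-\varepsilon')n}.$$

The marks within distance $R_n$ are counted by the variables $Z$. By Eq. (15) they exceed $\varepsilon'n$ with probability at most $C(\theta)^{R_n^2}e^{-\theta\varepsilon'n/s}$. Since $R_n^2=o(n/s)$, taking $\varepsilon'$ small and then $\theta$ large proves Eq. (20). With Eq. (19), this is the upper bound in Eq. (17).

For the lower bound fix a large $k_1$. We claim that if $k_2=k_2(k_1,\varepsilon)$ is large, then

$$S_1(m)\ge e^{-(\zeta+3\varepsilon/s)m}\quad\text{for some }m\in[k_1s,5k_2s]. \tag{21}$$

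If not, Eq. (20) gives $q(m)\le e^{-(\zeta+\varepsilon/s)m}$ on $[k_2s,4k_2s]$. We extend this to large $n$ by cutting a spanning tree and using BK, as in Ref. [19].

Attach each site of a cluster to its latest parent in the cluster. The children of one site are then more than unit distance apart in a half-disc, so there are at most three. A tree of $n$ sites therefore splits into $j$ disjoint subtrees with between $k_2s$ and $4k_2s$ sites, and a remainder of fewer than $k_2s$ sites. By Eq. (8), except with probability $Ce^{-(\zeta+1/s)n}$, their roots lie in a connected set of at most $Cn/s$ blocks. Order the roots along a tour of this set. Their blocks, and their masses rounded down to multiples of $s$, can be chosen in at most $(Ck_2)^{Cj}$ ways, with $j\le n/(k_2s)$. For large $k_2$, BK gives $\zeta\ge\zeta+\varepsilon/(2s)$ as $n\to\infty$, which is absurd. Inserting Eq. (21) in Eq. (18), with $k_1$ large and $j=\lceil n/m\rceil$, proves (F).

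Equation (17) does not resolve changes of $n$ of order $1/\zeta$. For these we use Kesten's method of exchanging patterns [20,6,7], but with patterns whose size is a fixed small fraction of the correlation volume. Let $\lambda\to\lambda_c$, and put $t=\delta T$ for a fixed small $\delta$. In the following construction the constants do not depend on $\delta$ unless shown.

Put $t'=t/K$, with $K$ a large constant. Take the center of a block of scale $t$ as origin. At scale $t'$, let $R^\circ$ and $R$ be the balls of radii 10 and $2K_1$, where $K_1\ge20$ is a constant large enough for the uses of (D) below. Let $\Sigma$ be the part of the block with $\|z\|_t\ge1/3$. Let $Y$ be the number of sites of $R$ reached from $\Sigma$ within the block.

In every block we sample two independent configurations in $R^\circ$, and a fair coin selects the one in use. The block is a *pattern* if the following three conditions hold.

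1. There are no two disjoint paths from $\Sigma$ to $R$ in the block.
2. No path of diameter at least 1 at scale $t'$ has all its sites in $(R\setminus R^\circ)\cap\{x\ge-10t'\}$.
3. Both values of $Y$ are at least $\mu$, and their difference lies in $[\mu,C\mu]$. Here $\mu$ is a small constant times $a(t)$.

These conditions do not involve the coin. By the second, no path from $R^\circ$ leaves $R$. By the first and Menger's theorem, a site outside the block reaches either all $Y$ sites or no site of $R$. Let $\mathcal F$ be the information in everything except the coins of the patterns. Then $\mathcal F$ determines whether an outside site reaches $R$, in which case we say that it *reaches the pattern*. Turning the coin changes the mass of its cluster by exactly the difference in condition 3.

**(G)** *Let $B_0$ be a block of scale $T$. Except with probability $C(\delta)e^{-cn/\mu}$, if some $v\in B_0$ has $|\mathcal C(v)|\ge n$, then $B_0$ reaches at least $cn/\mu$ patterns at $\|\cdot\|_T$-distance at least 2 from it.*

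Let $B$ be a block of scale $t$ that begins at time $x_0+t$. Let $A$ be the region beyond time $x_0$, within $6w$ of $B$ laterally, that is covered by the half-discs of the sites reached from $B_0$ by time $x_0$. The *trial* $\mathcal T_B$ is the event that a path from $A$ reaches time $x_0+t/2$ or lateral distance $7w$ from $B$. Let $B'$ be the translate of $B$ by a fixed large number of blocks into the future. The *success* $\mathcal S_B$ is the event that $B'$ is a pattern and is reached from $A$ inside a fixed rectangle of sides $Ct$ and $Cw$. We show that, conditionally on the past before $x_0$,

$$P(\mathcal S_B)\ge cP(\mathcal T_B). \tag{22}$$

Center the coordinates in $B'$, and put $z_i=((i-2)K_1t',0)$ for $i=0,1,2$. We apply (D) three times. At scale $t$ we join the trial to a backward arm that ends in the ball of radius 3 at scale $t'$ around $z_0$. At scale $t'$ we join the result to a stem as in Eq. (16) around $z_1$. We then join it to another such stem around $z_2$, using as sources the sites of $A$ that reach the first load.

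With probability at least $cpP(\mathcal T_B)$, the region $A$ thus reaches $ca(t')$ sites near each of $z_1$ and $z_2$. After time $-10t'$ this construction uses only $R^\circ$. Condition 2 is therefore independent of it, and has probability at least $c$ by (E). The event that the trial occurs and condition 1 fails has probability at most $Cp^2P(\mathcal T_B)$. These constants do not depend on $K$, which we now fix so that $p$ is small.

Let $\mathcal H\subset\mathcal T_B$ be the event that conditions 1 and 2 hold, that $A$ reaches $R$ inside the fixed rectangle, and that $Y$ counts at least $ca(t')$ sites near $z_1$. It is determined outside $R^\circ$. Let $Y_2$ be the part of $Y$ in the ball of radius 4 around $z_2$. We have shown that $\langle Y_2\mathbf 1_{\mathcal H}\rangle\ge ca(t)P(\mathcal T_B)$.

By (E), with probability at least $c$ the ball $R^\circ$ contains no path of diameter at least 1, and then $Y_2=0$. Given the outside of $R^\circ$, conditioning on this decreasing event lowers the mean of $Y$ by at least the mean of $Y_2$, by Harris's inequality. The absolute difference $\Delta$ of the two values of $Y$ therefore satisfies

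$$\langle\Delta\mathbf 1_{\mathcal H}\rangle\ge c\,a(t)P(\mathcal T_B),\qquad \langle\Delta^2\mathbf 1_{\mathcal T_B}\rangle\le Ca(t)^2P(\mathcal T_B),$$

where the second bound comes from Eq. (13). Discarding small and large values of $\Delta$ proves Eq. (22).

Divide the blocks into boundedly many classes, in each of which the rectangles used for the trials and successes are disjoint, and different rows are separated in time. Reveal one class row by row. By Eq. (22), $\exp\sum_B(c\mathbf 1_{\mathcal T_B}-\mathbf 1_{\mathcal S_B})$ is a supermartingale. So, except with probability $Ce^{-cN}$, having $N$ trials implies having $cN$ successes.

It remains to count the trials. Put $N=\lfloor cn/a(t)\rfloor$. By Eq. (14), except with probability $C(\delta)e^{-N}$, a cluster of mass $n$ meets a connected set of $N$ blocks. Call $B$ *bad* if one of the two adjoining strips of width $6w$ is crossed laterally towards $B$ during $[x_0,x_0+2t]$. This has probability at most $2\eta$, so the Peierls bound leaves $N/2$ blocks that are not bad. A path from $B_0$ to such a block comes through $A$, unless the block is among the $C(\delta)$ near $B_0$. Its trial then occurs. Discarding the $C(\delta)$ patterns near $B_0$ proves (G).

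We now follow a sequence satisfying Eq. (4). Put $k=\ln\mathcal N$, and choose integers $\Lambda\le k^2$ with $k\ll\Lambda\ll\min(L_\parallel/T,L_\perp/W)$. A *cell* consists of $\Lambda\times\Lambda$ blocks of scale $T$. Let $X$ be the largest $|\mathcal C(v)|$ with $v$ in a cell, the clusters being taken in the whole plane. Put $Q(n)=P(X\ge n)$ for real $n$. Since $q\le Q\le\Lambda^2q$, Eq. (17) gives

$$\ln Q(n)=-\zeta n+o(k)\qquad\text{when }\zeta n=O(k). \tag{23}$$

**(H)** *If $\lambda\to\lambda_c$ and $\zeta n/k\to1$, then $Q(n+z/\zeta)/Q(n)\to e^{-z}$ for every real $z$.*

Fix a small $\varepsilon$. Since $\zeta\mu\le C\sqrt\delta$, we can fix $\delta$ so that $\zeta\mu\le\varepsilon^2$. Sort the differences $\Delta$ into $C/\varepsilon$ ranges $[b,(1+\varepsilon)b]$, and put $N=\lfloor c\varepsilon n/\mu\rfloor$. By a fixed rule depending only on $\mathcal F$, select if possible a block $B_0$ of the cell, a range, and a set $I$ of $N$ patterns in that range reached from $B_0$ as in (G). Call a coin *heads* if it selects the larger $Y$. Given $\mathcal F$, the number $h$ of heads in $I$ is binomial with parameters $N$ and $1/2$.

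Let $v$ attain $X$. Let $\mathcal E$ be the event that $X\ge n$, that $I$ exists, that $N/4\le h\le3N/4$, and that $v$ reaches all but $o(N)$ patterns of $I$. Then $P(\mathcal E)=(1-o(1))Q(n)$. Indeed, by (G) and the binomial tail, the second and third requirements fail on $\{X\ge n\}$ with probability $o(Q(n))$. For the last, each pattern missed by $v$ puts at least $\mu$ sites in $\mathcal C^*(B_0)\setminus\mathcal C(v)$. Missing any fixed fraction of $I$ thus has probability $o(Q(n))$, by the bound on $q^*$.

For real $j$ with $|j|\le N\mu/20$, let $l=\lceil j/((1-\varepsilon)b)\rceil$ if $j\ge0$, and $l=\lceil j/((1+\varepsilon)b)\rceil$ if $j<0$. Change the number of heads by $l$, turning $|l|$ uniformly chosen tails or heads as appropriate. This maps the uniform law on outcomes with $h$ heads to the uniform law on outcomes with $h+l$ heads. On $\mathcal E$ the new mass of $\mathcal C(v)$ is at least $n+j$, unless we turn the coin of the block containing $v$, or more than $\varepsilon|l|$ coins that $v$ misses. These exceptions have probability at most $4|l|/N+o(1)$.

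Put $\theta=b^{-1}\ln[h/(N-h)]$. Then $\binom N{h+l}\ge\binom Nh\exp(-\theta bl-Cl^2/N)$, so

$$Q(n+j)\ge\Big(1-\frac{C|j|}{N\mu}-o(1)\Big)\Big\langle e^{-\theta bl-Cl^2/N}\,\mathbf 1_{\mathcal E}\Big\rangle. \tag{24}$$

First take $j=\pm\varepsilon'n$, so that $l^2/N\le C(\varepsilon,\delta)\varepsilon'^2k$. If $j>0$ and $\theta\le(1-2\varepsilon)\zeta$, then $\theta bl\le(1-\varepsilon)\zeta j+1$. If $j<0$ and $\theta\ge(1+3\varepsilon)\zeta$, then $-\theta bl\ge(1+\varepsilon)\zeta|j|-1$. For small $\varepsilon'$, comparing Eqs. (23) and (24) shows that both ranges of $\theta$ have probability $o(Q(n))$ on $\mathcal E$.

Next take $j=z/\zeta$, so that $l$ stays bounded. For the remaining values of $\theta$ we have $|\theta bl-z|\le C\varepsilon(1+|z|)$. Since $\varepsilon$ is arbitrary, $\liminf Q(n+z/\zeta)/Q(n)\ge e^{-z}$. The same bound for $-z$, started from $n+z/\zeta$, gives the reverse inequality. This proves (H).

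It remains to pass from one cell to the sample. Restrict each cluster to the ball of radius $Kk$ at scale $T$ around its root, with $K$ a large constant. By Eq. (8), with probability $1-o(1)$ this changes no cluster rooted in the sample, and it changes $Q$ by $o(\Lambda^2/\mathcal N)$. Pack $(1+o(1))\mathcal N/\Lambda^2$ cells into the sample, separated from each other and from the boundary by corridors of width $3Kk$. Their restricted maxima are independent and do not exceed $M$. Equation (23) thus gives $M\ge(1-\varepsilon)k/\zeta$ with probability $1-o(1)$. Together with $P(M\ge n)\le C\mathcal Nq(n)$ and Eq. (17), this proves Eq. (5).

The part of the sample outside the cells is covered by $o(\mathcal N/k^2)$ squares of $k\times k$ blocks. Each cell contains $c\Lambda^2/k^2$ such squares with independent restricted maxima. So when $\mathcal NQ(n)/\Lambda^2$ is bounded, the outside part contains the root of a cluster of mass at least $n$ with probability $o(1)$. Hence

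$$P(M<n)=\exp[-\mathcal NQ(n)/\Lambda^2]+o(1).$$

Let $n^*=\sup\{n:\mathcal NQ(n)\ge\Lambda^2\}$. Then $\zeta n^*/k\to1$ by Eq. (23). If $r\to r_c$, (H) gives $\mathcal NQ(n^*+z/\zeta)/\Lambda^2\to e^{-z}$. So $\zeta(M-n^*)$ has the limit distribution $\exp(-e^{-z})$. Centering at the median gives Eq. (6) and completes the proof of the theorem.

We can now return to the DP measurements of Ref. [1]. For a square and any fixed $r<r_c$, Eq. (5) reads

$$\langle M\rangle=(2+o(1))\,\zeta^{-1}\ln L. \tag{25}$$

The mass neither follows a power law nor saturates. At $r_c$ we have $T=\infty$, so Eqs. (3) and (7) give $\langle M(r_c)\rangle\ge cL$. The normalized mass of Eq. (1) is therefore at most $(1+o(1))\ln\ln L/\ln L$. It tends to zero for every $r<r_c$, so the measured curve cannot persist as $L\to\infty$.

In summary, we have obtained the finite-size scaling of the largest cluster in 2D directed continuum percolation, from fixed subcritical radii up to the edge of the critical window. The natural variables are the number $\mathcal N$ of correlation volumes and the mass in units of $1/\zeta$, a unit of the order of $TW\pi(T)$. In these variables the mass grows as $\ln\mathcal N$ with coefficient exactly one. Near the threshold its fluctuations fall on the curve of Eq. (6), which is the one proposed in Ref. [2] for isotropic lattices.

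We have not treated the isotropic model, since several steps use the ordering in time. The critical window itself and DP in higher dimensions are also beyond the present argument, and would be natural next cases.

---

[1] V. L. Nguyen and E. Canessa, *Finite-size scaling in two-dimensional continuum percolation models*, arXiv preprint (September 1999).

[2] M. Z. Bazant, Phys. Rev. E **62**, 1660 (2000).

[3] M. Penrose, *Random Geometric Graphs* (Oxford University Press, 2003).

[4] N. Küpper and M. D. Penrose, arXiv:2407.10715.

[5] R. van der Hofstad and F. Redig, J. Stat. Phys. **122**, 671 (2006).

[6] R. van der Hofstad and W. Kager, J. Stat. Phys. **130**, 503 (2008).

[7] N. Madras, Ann. Comb. **3**, 357 (1999).

[8] C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Commun. Math. Phys. **224**, 153 (2001).

[9] H. Duminil-Copin, V. Tassion and A. Teixeira, Probab. Theory Relat. Fields **171**, 685 (2018).

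[10] A. Sakai, J. Stat. Phys. **171**, 462 (2018).

[11] I. Hartarsky and R. Szabó, arXiv:2103.15621.

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[13] J. van den Berg, J. Appl. Probab. **33**, 420 (1996).

[14] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[15] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Pure Appl. Math. **69**, 1397 (2016).

[16] C. M. Newman, V. Tassion and W. Wu, Commun. Pure Appl. Math. **70**, 2084 (2017).

[17] C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990).

[18] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997). We use the fact that events with a fixed range of dependence, whose probabilities are close enough to 1, dominate independent events of any prescribed probability below 1.

[19] T. Hutchcroft, Probab. Theory Relat. Fields **181**, 533 (2021).

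[20] H. Kesten, J. Math. Phys. **4**, 960 (1963).
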